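\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{Assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\seq}[1]{\langle #1\rangle}

\title[Existence of optimal relaxed controls]{A short proof of the existence of optimal relaxed controls for dissipative stochastic PDEs in Banach spaces}
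\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Brze\'zniak and Serrano on optimal relaxed controls for semilinear stochastic evolution equations with dissipative drift and multiplicative cylindrical noise. A minimizing sequence is randomized so that, at almost every time, the joint law of the trajectory and the current action converges. The It\^o isometry identifies the limit, and the optimal control is a conditional distribution. The proof uses no factorization, no random Young measures, no Skorohod representation and no martingale representation.
\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be a Banach space, $M$ a metrisable set of actions and $T>0$. We consider the problem of minimizing
\[
\Exp\Bigl[\int_0^T h(t,X(t),u(t))\,dt+\varphi(X(T))\Bigr]
\]
over $M$-valued controls $u$, where the $B$-valued state $X$ solves
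\begin{equation}\label{state}
dX(t)+AX(t)\,dt=F(t,X(t),u(t))\,dt+G(t,X(t))\,dW(t),\quad X(0)=x_0,
\end{equation}
and $W$ is a cylindrical Wiener process. The guiding example is a reaction-diffusion equation on an interval with multiplicative white noise and a cost that evaluates the solution at given points. In that case $B$ is a space of continuous functions, and $F$ grows polynomially but satisfies a one-sided bound.

Without convexity the minimum need not be attained. The remedy of Young \cite{You69} and Warga \cite{War72} is to admit \emph{relaxed controls}, whose values are probability measures on $M$. For diffusions this approach was developed by Fleming and Nisio \cite{FN84}, El Karoui, Nguyen and Jeanblanc-Picqu\'e \cite{ENJ87}, and Haussmann and Lepeltier \cite{HL90}. G\k{a}tarek and Sobczyk \cite{GS94} treated equations in Hilbert spaces.

Brze\'zniak and Serrano \cite[Theorem 3.3]{BS13} proved that an optimal relaxed control for \eqref{state} exists in a Banach space setting, with a Suslin control set. They obtain tightness from the factorization method and the Dore--Venni theorem, and regard controls as random elements of a space of Young measures. They then apply Skorohod's theorem, transform the mild equation into a strong one, identify a martingale and its quadratic variation, and recover the noise from a representation theorem. Random Young measures also underlie the later existence theorems for hereditary equations \cite{MM19}, Volterra equations \cite{CPS22} and McKean--Vlasov equations \cite{Cri23}.

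In this paper we prove the theorem of \cite{BS13}, under slightly weaker hypotheses, without these tools. Of each control we keep only a deterministic object: the joint law $\mu_t$ of the \emph{whole} trajectory $(X,W)$ and of the action at time $t$. The proof rests on three observations.
\begin{enumerate}[(i)]
\item Choosing at random among finitely many controls averages both their costs and their laws $\mu_t$. By Mazur's lemma there is therefore a minimizing sequence along which $\mu_t$ converges weakly for almost every $t$.
\item Once the stochastic integral is replaced by a finite sum, the It\^o isometry turns the mild equation into an inequality between integrals of continuous functions. This inequality passes to the limit.
\item The drift obtained in the limit might seem to depend on the future. However, it can be recovered from the past of $(X,W)$ by differentiation. Hence the conditional law of the action given the past is an admissible control.
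\end{enumerate}

Several ingredients are known. Convexity of the set of weak controls is used in \cite{ENJ87,HL90}. Optimal controls are obtained by disintegrating occupation measures of the current state and action in Bhatt and Borkar \cite{BB96} and Kurtz and Stockbridge \cite{KS98}. The idea of making measure-valued functions converge almost everywhere by averaging is Balder's \cite{Bal90}. Lemma \ref{mazur} is an easy form of his theorem, with Mazur's lemma in place of Koml\'os' theorem. For uncontrolled equations in $\R^d$, Hofmanov\'a and Seidler \cite{HS12} showed how to avoid both representation theorems; see also \cite{OS18}. Approximation by elementary integrals is a classical device in limit theorems, cf.\ \cite{KP91}. Our two estimates are also of a familiar kind: see \cite{CPS22} for H\"older bounds derived from increments of a convolution kernel, and \cite[Chapter 7]{DZ92} and \cite[Lemma 4.1]{BS13} for the use of dissipativity. Our contribution is the combination (i)--(iii), which removes the need for the rest of the machinery.

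Section 2 contains two lemmas on weak convergence and one on convolutions. In Section 3 we state the theorem and compare its hypotheses with those of \cite{BS13}. Section 4 contains the proof. An appendix, not used in the proof, concerns the measurability of $h$.

\medskip
\noindent\textbf{Notation.} On topological spaces, measurable means Borel. We write $\mathcal P(Z)$ for the set of probability measures on $Z$, and $P(\phi)$ for $\int\phi\,dP$. All processes are indexed by $[0,T]$, and $\|x\|_\infty:=\sup_{t\le T}|x(t)|_B$. Constants $C$ may change from line to line. They depend on the data but never on the control.

\section{Preliminaries}

\subsection{Kernels and conditional distributions}

Let $Z$ be a separable metrisable space. We use three facts on weak convergence in $\mathcal P(Z)$, see \cite[Section II.6]{Par67}. First, $P\mapsto P(\phi)$ is lower semi-continuous if $\phi$ is lower semi-continuous and bounded below (the portmanteau theorem). Second, a tight sequence has a convergent subsequence (Prohorov's theorem). Third, there is a sequence $\phi_j\in\cC_b(Z)$ that \emph{determines convergence}: $P_n\to P$ as soon as $P_n(\phi_j)\to P(\phi_j)$ for all $j$.

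A \emph{kernel} on $Z$ is a family $\mu=(\mu_t)_{t\in[0,T]}$ in $\mathcal P(Z)$ such that $t\mapsto\mu_t(D)$ is measurable for each Borel set $D$. We identify it with the measure $\mu_t(dz)\,dt$ on $[0,T]\times Z$. A function with values in $[0,+\infty]$ is \emph{inf-compact} if its sublevel sets at all finite levels are compact.

\begin{lem}\label{mazur}
Let $\cX$ and $M$ be separable metrisable spaces, and let $\eta:[0,T]\times M\to[0,+\infty]$ be measurable, with $\eta(t,\cdot)$ inf-compact for each $t$. Let $\mu^n$ be kernels on $\cX\times M$ such that $\sup_n\mu^n(\eta)<\infty$ and the $\cX$-marginals of all the $\mu^n_t$ form a tight family. Then there are a kernel $\mu$ and finite convex combinations $\tilde\mu^n$ of $\mu^n,\mu^{n+1},\dots$ such that $\tilde\mu^n_t\to\mu_t$ weakly for a.e.\ $t$.
\end{lem}

\begin{proof}
Let $(\phi_j)$ determine convergence on $\cX\times M$, normalized so that $|\phi_j|\le2^{-j}$. The functions $t\mapsto(\mu^n_t(\phi_j))_j$ are bounded in the Hilbert space $L^2(0,T;\ell^2)$, so a subsequence converges weakly. By Mazur's lemma, convex combinations of the tails converge in norm, and hence almost everywhere along a subsequence. This gives $\tilde\mu^n$ such that, for a.e.\ $t$, the limit $\lim_n\tilde\mu^n_t(\phi_j)$ exists for all $j$. By Fatou's lemma we also have $\liminf_n\tilde\mu^n_t(\eta(t,\cdot))<\infty$ for a.e.\ $t$.

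Fix $t$ with both properties. Along a subsequence on which $\tilde\mu^n_t(\eta(t,\cdot))$ is bounded, the $M$-marginals of $\tilde\mu^n_t$ are tight by Chebyshev's inequality. The $\cX$-marginals are tight too, so $(\tilde\mu^n_t)_n$ has a cluster point $\mu_t$. Then $\lim_n\tilde\mu^n_t(\phi_j)=\mu_t(\phi_j)$ for all $j$, so the whole sequence converges to $\mu_t$. On the exceptional null set let $\mu_t$ be a fixed measure. Then $t\mapsto\mu_t(\phi)$ is measurable for every $\phi\in\cC_b$, and so $\mu$ is a kernel.
\end{proof}

\begin{lem}\label{limit}
Let $\mu^n,\mu$ be kernels on $Z$ with $\mu^n_t\to\mu_t$ weakly for a.e.\ $t$, and let $\chi$ be a measurable function on $[0,T]\times Z$.
\begin{enumerate}[\rm(a)]
\item If $\chi$ is bounded below and lower semi-continuous in $z$, then $\mu(\chi)\le\liminf_n\mu^n(\chi)$.
\item If $\chi$ is real-valued and continuous in $z$, and $\sup_n\mu^n(\chi^2)<\infty$, then $\mu^n(\chi)\to\mu(\chi)$.
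\end{enumerate}
\end{lem}

\begin{proof}
For (a), use the portmanteau theorem at fixed $t$ and then Fatou's lemma. For (b), put $\chi_R:=(-R)\vee(\chi\wedge R)$. Part (a), applied to $\chi^2$ and to $\pm\chi_R$, gives $\mu(\chi^2)<\infty$ and $\mu^n(\chi_R)\to\mu(\chi_R)$. Since $|\chi-\chi_R|\le\chi^2/R$, we may let $R\to\infty$.
\end{proof}

Suppose that $M$ is metrisable and \emph{Suslin}, that is, a continuous image of a Polish space. Every probability measure on $M$ is then carried by a $\sigma$-compact set \cite[Theorem 7.4.3]{Bog07}, and such a set is a standard Borel space. Therefore an $M$-valued random variable $U$ has a regular conditional distribution $q$ given any sub-$\sigma$-algebra $\cG$. Moreover,
\begin{equation}\label{disint}
\Exp[\chi(\zeta,U)\mid\cG]=\int_M\chi(\zeta,u)\,q(du)
\end{equation}
whenever $\zeta$ is $\cG$-measurable, $\chi$ is measurable and $\chi(\zeta,U)$ is integrable \cite[Theorems 6.3 and 6.4]{Kal02}. Testing with countably many functionals extends \eqref{disint} to functions $\chi$ with values in a separable Banach space.

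\subsection{Convolutions in M-type 2 Banach spaces}

Let $\bE$ be a separable Banach space of martingale type 2 (M-type 2) and $\bH$ a separable Hilbert space. Let $\gamma(\bH,\bE)$ be the operator ideal of $\gamma$-radonifying operators. The It\^o integral of a progressively measurable $\gamma(\bH,\bE)$-valued process $\Psi$ with respect to an $\bH$-cylindrical Wiener process obeys Burkholder's inequality \cite[Theorem 2.4]{Brz97}:
\begin{equation}\label{burk}
\Exp\Bigl|\int_0^T\Psi\,dW\Bigr|_\bE^p\le C_p\,\Exp\Bigl(\int_0^T\|\Psi\|_{\gamma(\bH,\bE)}^2\,dr\Bigr)^{p/2},\qquad 2\le p<\infty.
\end{equation}
We also use Kolmogorov's criterion \cite[Theorem I.2.1]{RY99}: if a Banach space valued process satisfies $v(0)=0$ and $\Exp|v(t)-v(s)|^p\le c|t-s|^{\beta p}$, and $0<\alpha<\beta-1/p$, then it has a version with $\Exp\|v\|^p_{\cC^\alpha}\le Cc$.

\begin{Assumption}\label{A1}
For some $\nu\ge0$, the operator $A_\nu:=A+\nu I$ has a compact inverse and $-A_\nu$ generates a bounded analytic $C_0$-semigroup on $\bE$.
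\end{Assumption}

Write $S_t:=e^{-tA}$ and $(S*f)(t):=\int_0^tS_{t-r}f(r)\,dr$. Let $\bE_a$ be $D(A_\nu^a)$ with the norm $|A_\nu^a\cdot|_\bE$. By \cite[Section 2.6]{Paz83},
\begin{equation}\label{analytic}
\|A_\nu^aS_t\|_{\mathcal L(\bE)}\le C_a\,t^{-a},\qquad a\ge0,\ \ 0<t\le T.
\end{equation}
For $0<a<1$ the operator $A_\nu^{-a}$ is a norm-convergent integral of compact resolvents, and so is compact. Thus $\bE_\theta$ embeds compactly into $\bE_\delta$ when $0<\delta<\theta<1$.

\begin{lem}\label{conv}
Let $\sigma,\theta>0$ satisfy $a:=\sigma+\theta<\frac12$. Put $\alpha:=(1-2a)/4$ and $\cV:=\cC^\alpha([0,T];\bE_\theta)$.
\begin{enumerate}[\rm(a)]
\item $\|S*f\|_\cV\le C\|f\|_{L^2(0,T;\bE)}$ for all $f\in L^2(0,T;\bE)$.
\item If $\Psi$ is progressively measurable and $\|\Psi\|_{\gamma(\bH,\bE)}\le L$ for a constant $L$, then $v(t):=\int_0^tA_\nu^\sigma S_{t-r}\Psi(r)\,dW(r)$ has a version with $\Exp\|v\|_\cV^p\le C_pL^p$ for all $1\le p<\infty$.
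\end{enumerate}
\end{lem}

\begin{proof}
Put $K(r):=A_\nu^aS_r$ for $r>0$ and $K(r):=0$ for $r\le0$. By \eqref{analytic}, $\|K(r)\|\le Cr^{-a}$ and $\|K'(r)\|\le Cr^{-a-1}$ on $(0,T]$. For $0\le s<t=s+\tau\le T$ it follows that
\begin{multline*}
\int_0^T\|K(t-r)-K(s-r)\|^2\,dr\\
\le C\int_0^\tau r^{-2a}\,dr+C\int_0^\infty\bigl(r^{-a}-(r+\tau)^{-a}\bigr)^2dr=C\tau^{4\alpha},
\end{multline*}
where the equality holds by scaling. We have
\begin{align*}
A_\nu^\theta(S*f)(t)&=\int_0^TK(t-r)A_\nu^{-\sigma}f(r)\,dr,\\
A_\nu^\theta v(t)&=\int_0^TK(t-r)\Psi(r)\,dW(r).
\end{align*}
The Cauchy--Schwarz inequality now gives (a). By \eqref{burk}, $\Exp|v(t)-v(s)|_{\bE_\theta}^p\le C_pL^p\tau^{2\alpha p}$, and Kolmogorov's criterion with $p>1/\alpha$ gives (b).
\end{proof}

\section{The weak formulation and existence of optimal relaxed controls}

Let $B$ be a Banach space that embeds continuously into $\bE$, and let $A_B$ be the part of $A$ in $B$. As in \cite{BS13}, we assume that $-A_B$ generates a $C_0$-semigroup on $B$; this semigroup is the restriction of $(S_t)$. Fix $x_0\in B$. A bar denotes integration in the action, so that $\bar F(t,x,\rho):=\int_MF(t,x,u)\,\rho(du)$ for $\rho\in\mathcal P(M)$.

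\begin{defi}
A \emph{weak admissible relaxed control} $\pi$ consists of a complete probability space with a filtration, an $\bH$-cylindrical Wiener process $W$ for this filtration, a measurable adapted $\mathcal P(M)$-valued process $q$, and a continuous adapted $B$-valued process $X$. We require that for each $t$, almost surely,
\begin{equation}\label{mild}
X(t)=S_tx_0+\int_0^tS_{t-r}\bar F(r,X(r),q_r)\,dr+\int_0^tS_{t-r}G(r,X(r))\,dW(r),
\end{equation}
and that both terms of the cost
\[
\bar J(\pi):=\Exp\int_0^T\bar h(t,X(t),q_t)\,dt+\Exp\,\varphi(X(T))
\]
converge absolutely. We write $J_*:=\inf_\pi\bar J(\pi)$.
\end{defi}

\begin{Assumption}\label{A2}
There are $\sigma,\delta>0$ with $\sigma+\delta<\frac12$ such that:
\begin{enumerate}[\rm(1)]
\item $\bE_\delta$ embeds continuously into $B$;
\item $A_\nu^{-\sigma}G(t,x)$ extends to an operator $\Gamma(t,x)\in\gamma(\bH,\bE)$, and the map $\Gamma:[0,T]\times B\to\gamma(\bH,\bE)$ is bounded, measurable in $t$ and continuous in $x$.
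\end{enumerate}
\end{Assumption}

In \eqref{mild}, $S_{t-r}G$ stands for $A_\nu^\sigma S_{t-r}\Gamma$. Note that $B$ is separable: the separable space $\bE_1$ embeds continuously into $B$ and contains the dense subspace $D(A_B)$. For $x\in B$ let
\[
\partial|x|_B:=\{z^*\in B^*:\ |z^*|_{B^*}\le1,\ \seq{x,z^*}=|x|_B\}.
\]

\begin{Assumption}\label{A3}\leavevmode
\begin{enumerate}[\rm(1)]
\item $M$ is metrisable and Suslin.
\item $F:[0,T]\times B\times M\to B$ is measurable in $t$ and continuous in $(x,u)$.
\item There are $k_1\in\R$, $k_2>0$, $m\ge1$ and a measurable $\eta:[0,T]\times M\to[0,+\infty]$, inf-compact in $u$ for each $t$, such that
\begin{equation}\label{diss}
\seq{-A_Bx+F(t,x+y,u),z^*}\le-k_1|x|_B+k_2|y|_B^m+\eta(t,u)
\end{equation}
for all $t\in[0,T]$, $x\in D(A_B)$, $y\in B$, $u\in M$ and $z^*\in\partial|x|_B$.
\item $h:[0,T]\times B\times M\to(-\infty,+\infty]$ is measurable, and lower semi-continuous in $(x,u)$.
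\item $h(t,x,u)\ge C_1+C_2\,\eta(t,u)^\gamma$ for some $C_1\in\R$, $C_2>0$ and $\gamma\ge2m$.
\item $\varphi:B\to\R$ is continuous and $|\varphi(x)|\le C(1+|x|_B)$.
\end{enumerate}
\end{Assumption}

\begin{theorem}\label{main}
Let $\bE$ be a separable Banach space of M-type 2, and let Assumptions \ref{A1}, \ref{A2} and \ref{A3} hold. If $J_*<+\infty$, then there is a weak admissible relaxed control $\pi$ with $\bar J(\pi)=J_*$.
\end{theorem}

\begin{rem}
Theorem \ref{main} contains \cite[Theorem 3.3]{BS13}. The hypotheses there differ from ours in four places, and each implies ours.
\begin{enumerate}[(a)]
\item There $\bE$ is UMD of type 2, and $A_\nu$ is a positive operator with compact inverse and bounded imaginary powers of angle less than $\pi/2$. Such a space has M-type 2 \cite[Proposition 2.11]{Brz97}, and such an operator satisfies Assumption \ref{A1} \cite[Theorem 2]{PS90}. These are the two facts by which \cite{BS13} gives a meaning to \eqref{mild}.
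\item There $F$ is continuous in each variable separately, uniformly in $u$. Continuity in $u$, together with continuity in $x$ uniformly in $u$, gives continuity in $(x,u)$.
\item There $\gamma>2m/(1-2(\delta+\sigma))$, so $\gamma>2m$.
\item There $\varphi$ is uniformly continuous. Subdividing the segment $[0,x]$ shows that it grows at most linearly.
\end{enumerate}
We understand the measurability of $h$ as joint measurability. This is how it is used in \cite{BS13}, and Example \ref{example} shows that the theorem would be false otherwise.
\end{rem}

\section{Proof of the main theorem}

Fix $\theta\in(\delta,\frac12-\sigma)$ and let $\cV$ be as in Lemma \ref{conv}. By the Arzel\`a--Ascoli theorem, $\cV$ embeds compactly into $\cC([0,T];B)$. Since $\partial|0|_B$ is the unit ball of $B^*$, the choice $x=0$ in \eqref{diss} gives
\begin{equation}\label{growth}
|F(t,y,u)|_B\le k_2|y|_B^m+\eta(t,u).
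\end{equation}
For an admissible $\pi$ put
\[
N(\pi):=\Exp\int_0^T\!\!\int_M\eta(t,u)^\gamma\,q_t(du)\,dt.
\]
This is finite by Assumption \ref{A3}(5), so $f(t):=\bar F(t,X(t),q_t)$ has almost all paths in $L^2(0,T;B)$. Let $v$ be the version of the stochastic convolution in \eqref{mild} given by Lemma \ref{conv}(b). Then, almost surely,
\begin{equation}\label{split}
X=S_\cdot x_0+S*f+v\quad\text{in }\cC([0,T];B).
\end{equation}

\begin{lem}\label{apriori}
Every admissible $\pi$ satisfies $\Exp\|X\|_\infty^\gamma\le C(1+N(\pi))$.
\end{lem}

\begin{proof}
We argue pathwise. For large $\lambda$ the operators $R_\lambda:=\lambda(\lambda+A_B)^{-1}$ are uniformly bounded on $B$, and they tend strongly to $I$ as $\lambda\to\infty$. Put $z:=S*f$ and $z_\lambda:=R_\lambda z=S*R_\lambda f$. Since $R_\lambda f\in L^1(0,T;D(A_B))$, we have
\[
z_\lambda(t)=\int_0^t\bigl(-A_Bz_\lambda(r)+R_\lambda f(r)\bigr)\,dr.
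\]
Thus $z_\lambda$ and $|z_\lambda|_B$ are absolutely continuous and differentiable at a.e.\ $t$. At such a $t$ choose $z^*\in\partial|z_\lambda(t)|_B$. The function $|z_\lambda|_B-\seq{z_\lambda,z^*}$ has a minimum at $t$, so $\frac{d}{dt}|z_\lambda(t)|_B=\seq{z_\lambda'(t),z^*}$. Apply \eqref{diss} with $x=z_\lambda(t)$ and $y=X(t)-z_\lambda(t)$, and integrate against $q_t$. This gives
\[
\frac{d}{dt}|z_\lambda|_B\le-k_1|z_\lambda|_B+k_2|X-z_\lambda|_B^m+\bar\eta(t,q_t)+|R_\lambda f-f|_B .
\]
By Gronwall's lemma, and dominated convergence as $\lambda\to\infty$,
\[
\|z\|_\infty\le e^{|k_1|T}\Bigl(k_2T\|X-z\|_\infty^m+\int_0^T\bar\eta(t,q_t)\,dt\Bigr).
\]
By Lemma \ref{conv}(b), each moment of $\|X-z\|_\infty=\|S_\cdot x_0+v\|_\infty$ is bounded independently of $\pi$. Jensen's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix an orthonormal basis $(e_j)$ of $\bH$. We work on the Polish space
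\[
\cX:=\cC([0,T];B)\times\prod_j\cC([0,T];\R),
\]
whose points are written $\omega=(X,(w_j)_j)$. We abbreviate $F(t,X(t),u)$ and $h(t,X(t),u)$ to $F$ and $h$. They are measurable functions of $(t,\omega,u)\in[0,T]\times\cX\times M$.

\medskip\noindent
\textsc{Step 1: Bounds.} By Lemma \ref{apriori} and Assumption \ref{A3}(5),(6),
\[
\bar J(\pi)\ge C_1T+C_2N(\pi)-C(1+N(\pi))^{1/\gamma}.
\]
Let $(\pi_n)$ be a minimizing sequence, with processes $W_n,q^n,X_n$. Since $\gamma>1$, the inequality shows that $J_*$ is finite and $N(\pi_n)$ is bounded. Let $P_n$ be the law of $\omega_n:=(X_n,(W_ne_j)_j)$, and define kernels on $\cX\times M$ by
\[
\mu^n_t(D):=\Exp^n\int_M\one_D(\omega_n,u)\,q^n_t(du).
\]
The $\cX$-marginal of $\mu^n_t$ is $P_n$, and $\bar J(\pi_n)=\mu^n(h)+P_n(\varphi(X(T)))$. From Lemma \ref{apriori}, \eqref{growth} and $\gamma\ge2m$ we get
\begin{equation}\label{bound}
\sup_n\mu^n\bigl(\|X\|_\infty^2+|F|_B^2+\eta\bigr)<\infty .
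\end{equation}
By \eqref{split} and Lemma \ref{conv}, the moments $\Exp^n\|X_n-S_\cdot x_0\|_\cV^2$ are then bounded, so the laws of the $X_n$ are tight on $\cC([0,T];B)$. The law of $(W_ne_j)_j$ does not depend on $n$. Hence $(P_n)$ is tight.

\medskip\noindent
\textsc{Step 2: Randomization.} Finitely many admissible controls can be mixed with any positive weights of sum one. Take the disjoint union of their probability spaces with the weighted measure, and define the filtration and $W,q,X$ piece by piece. On each piece the increments of $W$ are independent of the past and have the same law, so $W$ is a cylindrical Wiener process. Stochastic integrals can be computed piece by piece, so \eqref{mild} holds. The mixture is thus admissible, and its cost and kernel are the weighted averages of those of the pieces.

Replace each $\pi_n$ by the mixture of $\pi_n,\pi_{n+1},\dots$ with the weights given by Lemma \ref{mazur}. The new sequence is still minimizing and satisfies \eqref{bound}, and now
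\[
\mu^n_t\to\mu_t\quad\text{weakly for a.e. }t.
\]
Taking marginals, we see that $P_n$ converges weakly to a law $P$, and that the $(t,\omega)$-marginal of $\mu$ is $dt\otimes P$. Lemma \ref{limit} applies, in particular to functions of $\omega$ alone. Part (a) shows that the integrand in \eqref{bound} is $\mu$-integrable. Part (a) for $h$ and part (b) for $\varphi(X(T))$ give
\begin{equation}\label{cost}
\mu(h)+P(\varphi(X(T)))\le J_* .
\end{equation}

\medskip\noindent
\textsc{Step 3: The noise.} Complete $P$, extend $\mu$ accordingly, and let $\cF_s$ be generated by the null sets and the path up to time $s$. Let $\cC_s$ be the set of functions in $\cC_b(\cX)$ that depend only on this part of the path. It is dense in $L^2(\cX,\cF_s,P)$. For a finite sum $y=\sum y_je_j$ put $W(t)y:=\sum y_jw_j(t)$. For $s<t$ and $\psi\in\cC_s$ we have
\[
P_n\bigl(\psi\,e^{i(W(t)y-W(s)y)}\bigr)=e^{-(t-s)|y|_\bH^2/2}\,P_n(\psi),
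\]
and this identity passes to $P$. So under $P$ the $w_j$ are independent $(\cF_t)$-Wiener processes, and $W$ extends to a cylindrical Wiener process. Let $v(t):=\int_0^tS_{t-r}G(r,X(r))\,dW(r)$, constructed under $P$ as in Lemma \ref{conv}(b).

Call a process $\xi$ \emph{elementary} if it is a finite sum of terms $\one_{(s,s']}\,\psi\,e_j$ with $\psi\in\cC_s$. Such processes are dense among the predictable elements of $L^2(dt\otimes P;\bH)$. The stochastic integral $I(\xi)$ is the corresponding sum of the terms $\psi\cdot(w_j(s')-w_j(s))$. It is a continuous function on $\cX$, and $\sup_nP_n(I(\xi)^2)<\infty$.

\medskip\noindent
\textsc{Step 4: The equation.} Write $\Exp_\mu$ for expectation under the probability measure $\mu/T$, and put
\[
f:=\Exp_\mu[F\mid t,\omega]\in L^2(dt\otimes P;B).
\]
We claim that for each $t$
\begin{equation}\label{limiteq}
X(t)=S_tx_0+(S*f)(t)+v(t),\qquad P\text{-a.s.}
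\end{equation}
Fix $t$ and $x^*\in\bE^*$, and set
\begin{align*}
Y(\omega)&:=\seq{X(t)-S_tx_0,x^*},\\
b(r,\omega,u)&:=\one_{\{r<t\}}\seq{S_{t-r}F(r,X(r),u),x^*},\\
g(r,\omega)&:=\one_{\{r<t\}}\bigl(A_\nu^\sigma S_{t-r}\Gamma(r,X(r))\bigr)^*x^*\in\bH .
\end{align*}
The process $g$ is predictable and continuous in $\omega$, and $|g(r,\omega)|_\bH\le C(t-r)^{-\sigma}$ for $r<t$. For elementary $\xi$, equation \eqref{mild} for $\pi_n$ gives
\[
(Y-I(\xi))(\omega_n)-\int_0^T\bar b(r,\omega_n,q^n_r)\,dr=\int_0^T(g-\xi)(r,\omega_n)\,dW_n(r).
\]
Multiply by $\Phi(\omega_n)$, where $\Phi\in\cC_b(\cX)$ and $|\Phi|\le1$, and take expectations. The It\^o isometry yields
\begin{equation}\label{key}
\bigl|P_n\bigl(\Phi\,(Y-I(\xi))\bigr)-\mu^n(\Phi b)\bigr|^2\le\int_0^TP_n\bigl(|g(r)-\xi(r)|_\bH^2\bigr)\,dr .
\end{equation}
Let $n\to\infty$. On the left, use Lemma \ref{limit}(b) and \eqref{bound}. On the right, use $P_n\to P$ at each fixed $r$ and then dominated convergence, which applies because $2\sigma<1$. Thus \eqref{key} holds with $P,\mu$ in place of $P_n,\mu^n$.

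Now let $\xi\to g$ in $L^2(dt\otimes P;\bH)$. Then $I(\xi)\to\seq{v(t),x^*}$ in $L^2(P)$, and we obtain
\[
P\bigl(\Phi\,(Y-\seq{v(t),x^*})\bigr)=\mu(\Phi b)=P\bigl(\Phi\,\seq{(S*f)(t),x^*}\bigr).
\]
The last equality follows from the definition of $f$. Since $\Phi$ is arbitrary and countably many $x^*$ separate the points of $\bE$, this proves \eqref{limiteq}.

\medskip\noindent
\textsc{Step 5: The control.} By \eqref{limiteq}, the continuous process $z:=S*f$ is adapted, and hence predictable. At every Lebesgue point $t>0$ of a path of $f$,
\[
k\bigl(z(t)-S_{1/k}\,z(t-\tfrac1k)\bigr)=k\int_{t-1/k}^tS_{t-r}f(r)\,dr\longrightarrow f(t)\qquad(k\to\infty).
\]
So $f$ agrees $dt\otimes P$-a.e.\ with a predictable process. Let $\cG$ be the predictable $\sigma$-algebra in the variables $(t,\omega)$. By the tower property, $f=\Exp_\mu[F\mid\cG]$.

Let $q_t(\omega,du)$ be a regular conditional distribution of $u$ given $\cG$ under $\mu/T$. It is a predictable $\mathcal P(M)$-valued process. The function $h$ is $\mu$-integrable, by \eqref{cost} and $h\ge C_1$. Since $(t,X(t))$ is $\cG$-measurable, \eqref{disint} gives
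\[
\bar F(t,X(t),q_t)=f(t)\quad dt\otimes P\text{-a.e.},\qquad
P\Bigl(\int_0^T\bar h(t,X(t),q_t)\,dt\Bigr)=\mu(h).
\]
The first identity turns \eqref{limiteq} into \eqref{mild}, so $\pi:=(\cX,\cF_T,P,(\cF_t),W,q,X)$ is admissible. The second identity and \eqref{cost} give $\bar J(\pi)\le J_*$. Hence $\pi$ is optimal.
\end{proof}

\appendix
\section{}

The following example shows that it is not enough for $h$ to be measurable in $t$ for each fixed $(x,u)$.

\begin{ex}\label{example}
Take $T=1$, $\bE=B=\bH=\R$, $A=I$ and $M=[0,2]$, and let $F$, $G$, $\eta$ and $\varphi$ vanish. Choose $D\subset[0,1]$ such that $D$ and its complement both have inner Lebesgue measure zero. Let $h_0(t,u)$ equal $u-t$ if $u-t\in\{0,1,\frac12,\frac13,\dots\}$, and $2$ otherwise. Put
\[
h(t,x,u):=h_0(t,u)-\one_D(t)\one_{\{u=t\}}.
\]
Then $h$ is bounded and lower semi-continuous in $(x,u)$. For fixed $(x,u)$ it is Borel in $t$, being equal to $2$ off a countable set. The control $u(t)=t+1/k$ costs $1/k$, so $J_*\le0$.

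For any admissible control, the function $p(t):=\Exp\,q_t(\{t\})$ is measurable. Since $\bar h$ is integrable and $h_0$ is Borel, $\one_Dp$ is Lebesgue measurable as well. Thus $\{p>0\}\cap D$ and $\{p>0\}\setminus D$ are Lebesgue measurable, and hence null. It follows that $q_t(\{t\})=0$ almost everywhere. As $h>0$ for $u\ne t$, the cost is strictly positive, and no control is optimal.
\end{ex}

\end{document}
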